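\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tcolorbox,xspace}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\EAP}{\textsc{Enclosing-All-Points}\xspace}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hull}{\mathsf{hull}}
\newcommand{\side}{\mathsf{side}}
\newcommand{\own}{\mathsf{own}}
\newcommand{\pc}{\mathsf{pc}}
\newcommand{\lin}{\textsf{in}\xspace}
\newcommand{\lout}{\textsf{out}\xspace}
\newcommand{\lwall}{\textsf{wall}\xspace}

\title{Enclosing Points with Disks Exactly, in Quasi-Polynomial Time}
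\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a set $X$ of points and a set $\cD$ of disks in the plane, with $|X|+|\cD|=n$, we want to select as few disks as possible so that every point of $X$ lies in a bounded component of the complement of their union. Chan, He, and Xue gave an $O(\log n)$-approximation algorithm for this problem, and an $O(1)$-approximation algorithm for unit disks. We show that it can be solved \emph{exactly} in deterministic time $n^{O(\log^5 n)}$, for disks of arbitrary radii and more generally for pseudo-disks. Thus, unlike covering or separating points with disks, the problem is not NP-hard unless all of NP can be solved in quasi-polynomial time. The algorithm rests on a polynomial-size family of escape paths, from which we assemble separators of polylogarithmic complexity for an optimal solution. In contrast, we prove that the problem is APX-hard for segments.
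\end{abstract}

\section{Introduction}

Obstacles in the plane restrict where one can travel, and many problems in computational geometry ask for the cheapest way to create or destroy such restrictions. One may remove obstacles to open a passage between two points, or select obstacles to keep given points apart~\cite{CG16,GKPVV16,KLSSX22}. The selection problems model barrier coverage with sensors, where the obstacles are usually disks.

This paper concerns a selection problem introduced by Chan, He, and Xue~\cite{CHX24}. A set of compact objects \emph{encloses} a point if the point belongs to a bounded connected component of the complement of their union.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\EAP\\
\textbf{Input:} Points $X$ and objects $\cO$ in the plane, with $|X|+|\cO|=n$.\\
\textbf{Output:} A smallest subset of $\cO$ by which every point of $X$ is enclosed.
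\end{tcolorbox}

Chan, He, and Xue gave polynomial-time approximation algorithms with ratio $O(1)$ for unit disks, $O(\log n)$ for disks, and $O(\alpha(n)\log n)$ for segments. No hardness result accompanied these algorithms. Two neighboring problems, covering points and separating them from one another, are NP-hard already for unit disks~\cite{FPT81,GKPVV16}, so one would expect the same here. We show that this expectation is wrong for disks, under standard assumptions, and right for segments.

\paragraph{Approach based on escape paths and separators.}
Our main result is an exact algorithm for disks that runs in $n^{O(\log^5 n)}$ time (Theorem~\ref{thm-main}). It extends to all pseudo-disks (Theorem~\ref{thm-pseudo}), and to the budgeted problem of protecting as many points as possible with $k$ disks. In particular, \EAP with disks is not NP-hard if the Exponential Time Hypothesis holds.

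Enclosing differs from covering in that a ring of disks makes everything inside it unnecessary. An optimal solution should therefore have no deep core. To make this precise, we compute polynomially many \emph{escape paths} to infinity with the following property: for every set $\cB$ of disks, the places from which all escape paths are blocked by $\cB$ can be fenced off with $O(|\cB|\log^3 n)$ disks. Now peel an optimal solution into layers, as seen along the escape paths. Each layer blocks the paths from all deeper layers, so by optimality it is at most a polylogarithmic factor smaller than all of them together. Hence there are only polylogarithmically many layers. This yields balanced separators with short descriptions, which we can guess recursively.

\paragraph{Hardness based on vertex cover.}
Some restriction on the objects is necessary. For segments, we prove that \EAP is APX-hard (Theorem~\ref{thm-segments}).

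\medskip
Our algorithm is not polynomial, and it does not improve the ratios known in polynomial time. Whether the problem for disks is in P remains open. The argument also needs all disks to have the same cost.

\subsection{Related work}

\paragraph{Point separation.}
Separating all pairs of given points by few obstacles is NP-hard for unit disks and has a $(9+\varepsilon)$-approximation for disks~\cite{GKPVV16}. Cabello and Giannopoulos~\cite{CG16} solved the case of two points in polynomial time. Kumar et al.~\cite{KLSSX22} extended this to any fixed number of point-pairs, which includes \EAP for fixed $|X|$. To our knowledge, no subexponential exact algorithm was known for unrestricted $X$, even for unit disks. Like these works and~\cite{CHX24}, we detect enclosure through crossing parities or winding numbers.

\paragraph{Fencing and covering.}
Abrahamsen et al.~\cite{AAB18} gave polynomial-time algorithms for enclosing points by freely drawn curves of minimum total length, with a cost per curve or a bound on the number of curves. They too exploit that a dense part of a solution can be replaced by one fence. Their arguments use convex hulls and axis-parallel boxes, which are unavailable when fences must be built from given objects. Guessing separators of an unknown optimum follows Adamaszek and Wiese~\cite{AW13}. For covering points with disks, this idea gives a quasi-polynomial approximation scheme~\cite{MRR14} and an exact $n^{O(\sqrt k)}$-time algorithm, where $k$ is the optimum~\cite{MP22}.

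\paragraph{Techniques.}
We average tree embeddings by reweighting, as R\"acke~\cite{Rac08} did for oblivious routing. Our grouping of points by depth resembles the 2-hop spanners of Chan and Huang~\cite{CH23}. Our separators are a variant of the fundamental cycles of Lipton and Tarjan~\cite{LT79}, found by a parity argument in the style of Gromov~\cite{Gro10} because our paths need not form a tree. The extension to pseudo-disks adapts the pushing lemma of Mustafa, Raman, and Ray~\cite{MRR14}. The hardness proof is in the spirit of Chan and Grant~\cite{CGr14}.

\section{Preliminaries}\label{sec-pre}

Throughout Sections~\ref{sec-pre} and~\ref{sec-alg}, $\cD$ is a set of distinct closed disks.

\paragraph{Enclosing and guarding.}
A point is \emph{guarded} by $\cS\subseteq\cD$ if it is enclosed or covered by $\cS$, that is, if every curve from it to infinity meets a disk of $\cS$. We solve the following \emph{budgeted problem}: given nonnegative weights on $X$ and an integer $k$ with $2\le k\le n$, choose at most $k$ disks so as to minimize the weight of the unguarded points.

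This also solves \EAP. A feasible solution never uses a disk containing a point of $X$, and once those disks are deleted, guarding and enclosing agree on $X$. We then use unit weights and try increasing values of $k$.

\paragraph{The cell graph.}
Take a box containing all disks and points in its interior. Subdivide it by the bounding circles, by the radical axes of all pairs of non-concentric disks, and by vertical lines through all intersection points and all leftmost and rightmost points of circles. Regard the outside of the box, together with infinity, as one more face $r$. This decomposes the sphere into polynomially many \emph{cells} (vertices, open edges, and open faces), and every face is bounded by a simple closed curve.

The \emph{cell graph} $H$ has the set $V$ of cells as its nodes. Two cells are adjacent if one lies on the boundary of the other. This is the barycentric subdivision of the decomposition, so $H$ is a triangulation of the sphere. Let $w(v)$ be the total weight of the input points in the cell $v$.

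We identify each disk with the set of cells it contains. This set is connected in $H$. Since disks are closed, every edge of $H$ with both ends in $\bigcup\cS$ has both ends in a single disk of $\cS$.

\paragraph{Hulls and tight sets.}
Let $\hull(\cS)$ be the set of nodes $v$ such that every path from $v$ to $r$ in $H$ meets $\bigcup\cS$. A point is guarded by $\cS$ iff its cell lies in $\hull(\cS)$. For a single disk, $\hull(\{D\})=D$. A path to $r$ that avoids $\bigcup\cS'$ also avoids $\hull(\cS')$, so
\begin{equation}\label{eq-hull}
\textstyle\bigcup\cS\subseteq\hull(\cS')\quad\Longrightarrow\quad\hull(\cS)\subseteq\hull(\cS').
\end{equation}
Call $\cS$ \emph{tight} if every $\cS'\subseteq\cD$ with $\bigcup\cS\subseteq\hull(\cS')$ satisfies $|\cS'|\ge|\cS|$.

\begin{observation}\label{obs-tight}
The budgeted problem has a tight optimal solution. Every subset of a tight set is tight.
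\end{observation}
\begin{proof}
By~\eqref{eq-hull}, an optimal solution with the fewest disks is tight. Next, let $\cS$ be tight, $\cA\subseteq\cS$, and $\bigcup\cA\subseteq\hull(\cA')$. Then $\bigcup\cS\subseteq\hull((\cS\setminus\cA)\cup\cA')$, so $|\cA'|\ge|\cA|$.
\end{proof}

\paragraph{Cycles and sides.}
We add edge sets modulo $2$, and identify a walk with the set of edges it uses an odd number of times. A \emph{cycle} is an edge set in which every node has even degree. Each cycle $z$ is the boundary of exactly two sets of triangles of $H$, which are complements of each other. We call them the two \emph{sides} of $z$.

Fix a triangle $t(v)$ incident to each node $v$. Put $\side_z(v)=0$ if $t(v)$ is on the same side as $t(r)$, and $\side_z(v)=1$ otherwise. Then $\side_{z+z'}=\side_z+\side_{z'}$ modulo $2$. Moreover, $\side_z$ is constant on every connected set of nodes not touched by $z$.

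\begin{observation}\label{obs-side}
Let $\cS\subseteq\cD$ and $q\in V\setminus\bigcup\cS$. Then $q\in\hull(\cS)$ iff the induced subgraph $H[\bigcup\cS]$ contains a cycle $z$ with $\side_z(q)=1$.
\end{observation}
\begin{proof}
If a path from $q$ to $r$ avoids $\bigcup\cS$, then $\side_z(q)=\side_z(r)=0$ for every such cycle. Conversely, let $q\in\hull(\cS)$, and let $U$ be the component of $q$ in $H-\bigcup\cS$. Let $z$ be the boundary of the set of triangles that have a node in $U$. This set contains $t(q)$. It does not contain $t(r)$, as otherwise $r\in U$. Both ends of an edge of $z$ lie outside $U$ and are adjacent to $U$, so they lie in $\bigcup\cS$.
\end{proof}

\paragraph{Two properties of disks.}
The first property is the familiar partition of a union of disks by the power diagram.

\begin{observation}\label{obs-pieces}
For every $\cS\subseteq\cD$, the node set $\bigcup\cS$ can be partitioned into connected, possibly empty, \emph{pieces} $\pc(D)\subseteq D$, one for each $D\in\cS$.
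\end{observation}
\begin{proof}
The power of a point $p$ with respect to a disk of center $c$ and radius $\rho$ is $\|p-c\|^2-\rho^2$. Assign each point of the union to the disk of $\cS$ with the smallest power, breaking ties by index. The points assigned to $D$ form the intersection of $D$ with some open or closed halfplanes bounded by radical axes, or the empty set. This is a convex union of cells, so it is connected in $H$.
\end{proof}

For the second property, call two disks of $\cS$ an \emph{exclusive pair} if they share a point that lies in no other disk of $\cS$. An arrangement of $m$ disks or pseudo-disks in general position has $O(m)$ faces that are covered at most twice~\cite{KLPS86,CS89,Sha91}. Enlarging the disks slightly preserves exclusive pairs, so every $\cS$ has $O(|\cS|)$ exclusive pairs.

\paragraph{Tree embeddings.}
We use the deterministic theorem of Fakcharoenphol, Rao, and Talwar~\cite{FRT04}, with Steiner nodes removed as in~\cite{Gup01}. Given a metric $d$ on at most $n$ points and demands $c(A,B)\ge0$, one can compute in polynomial time a tree $T$ on the same points such that
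\begin{equation}\label{eq-frt}
\sum_{A,B}c(A,B)\,d_T(A,B)\le O(\log n)\sum_{A,B}c(A,B)\,d(A,B).
\end{equation}
Here $d_T$ is the distance in $T$ when each tree edge $AB$ has length $d(A,B)$.

\section{Approach based on escape paths and separators}\label{sec-alg}

We construct the escape paths first, then use them to find separators, and finally give the recursive algorithm.

\subsection{Escape-path step}

This subsection proves the following lemma, which makes no reference to the input points.

\begin{lemma}\label{lem-escape}
For some $K=O(\log^3 n)$, one can compute in polynomial time a family $\Pi$ of paths in $H$, all ending at $r$, with the following property. For every $\cB\subseteq\cD$ there is a set $\cW\subseteq\cD$ with $|\cW|\le K|\cB|$ such that every node outside $\hull(\cW)$ is the start of a path in $\Pi$ that avoids $\bigcup\cB$.
\end{lemma}

A \emph{shadow system} assigns a set $\cW_D\subseteq\cD$ to each disk $D$ so that
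\begin{equation}\label{eq-shadow}
\hull(\cC)\subseteq\bigcup_{D\in\cC}\hull(\cW_D)\qquad\text{for every }\cC\subseteq\cD.
\end{equation}
In words, whatever a set of disks guards together can be blamed on a single one of them. We first build a shadow system whose sets are small on average. Fix positive integers $\mu_D$, $D\in\cD$, with $\sum_D\mu_D\le 2n$.

\begin{observation}\label{obs-owners}
In polynomial time, one can assign to each node $v\in\bigcup\cD$ a disk $\own(v)$ containing it so that the sets $\own(D)=\{\own(v):v\in D\}$ satisfy $\sum_D\mu_D\,|\own(D)|=O(n\log^2 n)$.
\end{observation}
\begin{proof}
Put $\mu(v)=\sum_{D\ni v}\mu_D$, and say that $v$ has \emph{class} $j$ if $2^j\le\mu(v)<2^{j+1}$. There are $O(\log n)$ classes. Let $E_j$ be the set of ordered pairs $(D,A)$ of disks, possibly equal, that share a node of class $j$. We claim that
\begin{equation}\label{eq-cs}
\sum_{(D,A)\in E_j}\mu_D\,\mu_A=O(2^jn).
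\end{equation}
Every disk occurring in $E_j$ has $\mu_D<2^{j+1}$, so the pairs with $D=A$ contribute $O(2^jn)$. For the others, sample each occurring disk $D$ independently with probability $\mu_D/2^{j+2}$. Suppose $D\ne A$ share a node $v$ of class $j$. The probability that they are the only sampled disks containing $v$ is at least
\[
\frac{\mu_D\,\mu_A}{4^{j+2}}\Bigl(1-\frac{\mu(v)}{2^{j+2}}\Bigr)\ge\frac{\mu_D\,\mu_A}{2\cdot4^{j+2}}.
\]
In that event they form an exclusive pair of the sample. The expected number of exclusive pairs is $O(n/2^j)$, and~\eqref{eq-cs} follows.

Now cover the nodes of class $j$ by disks, where $A$ costs $\sum_{D:(D,A)\in E_j}\mu_D$. Taking each $A$ with coefficient $\mu_A/2^j$ is a fractional cover, and its cost is $O(n)$ by~\eqref{eq-cs}. The greedy algorithm finds a cover whose cost is within a factor $1+\ln|V|$ of the fractional optimum~\cite{Chv79}, and so is $O(n\log n)$. For a node $v$ of class $j$, let $\own(v)$ be any disk of this cover that contains $v$.

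If $A\in\own(D)$, then for some $j$ the disk $A$ is in the $j$th cover and $(D,A)\in E_j$. Hence $\sum_D\mu_D|\own(D)|$ is at most the total cost of the $O(\log n)$ covers.
\end{proof}

\begin{observation}\label{obs-shadow}
For some $K_0=O(\log^3 n)$, one can compute in polynomial time a shadow system with $\sum_D\mu_D|\cW_D|\le K_0n$.
\end{observation}
\begin{proof}
Let $d$ be the hop distance in the intersection graph of $\cD$. In each component of this graph, apply~\eqref{eq-frt} with demand $c(D,A)=\mu_D$ for $A\in\own(D)$, and demand zero otherwise. Let $T$ be the resulting forest, and write $T[D,A]$ for the edge set of its path from $D$ to $A$. For an edge $e=AB$ of $T$, let $\cQ_e$ be the set of disks on a shortest path from $A$ to $B$ in the intersection graph, so that $|\cQ_e|\le2d(A,B)$. Define
\[
\cW_D=\{D\}\cup\bigcup_{A\in\own(D)}\ \bigcup_{e\in T[D,A]}\cQ_e.
\]
Then $\own(D)\subseteq\cW_D$ and $|\cW_D|\le1+2\sum_{A\in\own(D)}d_T(D,A)$. Since $d(D,A)\le1$ for $A\in\own(D)$, the size bound follows from~\eqref{eq-frt} and Observation~\ref{obs-owners}.

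It remains to prove~\eqref{eq-shadow}. Root each tree of $T$, and pick a node $c_A$ in each disk $A$. For each edge $e=AB$ of $T$, fix a path $\beta_e$ from $c_A$ to $c_B$ in $H[\bigcup\cQ_e]$. For each $v\in\bigcup\cD$, fix a path $\alpha_v$ from $v$ to $c_{\own(v)}$ inside $\own(v)$. Let $\tau_v$ be the sum of $\alpha_v$ and all $\beta_e$ with $e$ on the tree path from $\own(v)$ to its root.

Consider an edge $uv$ of $H$ with both ends in a disk $D$. The disks $\own(u)$ and $\own(v)$ lie in the same tree as $D$, and
\[
z_{uv}:=\tau_u+uv+\tau_v=\alpha_u+uv+\alpha_v+\sum_{e\in T[\own(u),\own(v)]}\beta_e
\]
is a cycle. It lies in $H[\bigcup\cW_D]$, because $T[\own(u),\own(v)]\subseteq T[D,\own(u)]\cup T[D,\own(v)]$.

Now let $q\in\hull(\cC)$. If $q$ lies in some $D\in\cC$, then $q\in\hull(\cW_D)$. Otherwise, Observation~\ref{obs-side} gives a cycle $z$ in $H[\bigcup\cC]$ with $\side_z(q)=1$. Every node has even degree in $z$, so the terms $\tau_v$ cancel and $z=\sum_{uv\in z}z_{uv}$. Hence $\side_{z_{uv}}(q)=1$ for some edge $uv\in z$. Both ends of this edge lie in one disk $D\in\cC$. Either $q\in\bigcup\cW_D$ or Observation~\ref{obs-side} applies to $\cW_D$, and in both cases $q\in\hull(\cW_D)$.
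\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-escape}]
We compute $n$ shadow systems by reweighting. Start with $y_D=1$ for all $D$. In round $i$, put $Y=\sum_Dy_D$ and $\mu_D=\lceil ny_D/Y\rceil$, so that $\sum_D\mu_D\le2n$. Compute a system $(\cW^i_D)$ by Observation~\ref{obs-shadow}, and multiply each $y_D$ by $1+|\cW^i_D|/n$.

Since $\sum_Dy_D|\cW^i_D|\le(Y/n)\sum_D\mu_D|\cW^i_D|\le K_0Y$, each round multiplies $Y$ by at most $1+K_0/n$. So $Y\le ne^{K_0}$ at the end. As $1+a\ge2^a$ for $0\le a\le1$, every disk $D$ then satisfies
\begin{equation}\label{eq-avg}
\frac1n\sum_{i=1}^n|\cW^i_D|\le\log_2y_D\le K:=\log_2n+2K_0.
\end{equation}

For each round $i$ and each node $q$, let $\cC_{i,q}=\{D:q\notin\hull(\cW^i_D)\}$. By~\eqref{eq-shadow}, $q\notin\hull(\cC_{i,q})$. We can therefore find a path $\pi_{i,q}$ from $q$ to $r$ that avoids $\bigcup\cC_{i,q}$. Let $\Pi$ consist of these $n|V|$ paths.

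Given $\cB$, by~\eqref{eq-avg} some round $i$ has $\sum_{D\in\cB}|\cW^i_D|\le K|\cB|$. Put $\cW=\bigcup_{D\in\cB}\cW^i_D$. If $q\notin\hull(\cW)$, then $\cB\subseteq\cC_{i,q}$, so $\pi_{i,q}$ avoids $\bigcup\cB$.
\end{proof}

Note that every node is the start of some path in $\Pi$.

\subsection{Separator step}\label{sec-sep}

Put $h=\lceil2(K+1)\ln k\rceil+3$. For each disk $D$ and each two nodes of $D$, fix a \emph{standard path} between them inside $D$. A \emph{split} $\sigma$ is a cyclic sequence of at most $2h$ \emph{legs}, where the last node of each leg is equal or adjacent to the first node of the next. Each leg is one of the following:
\begin{itemize}
\item a \emph{free leg}, which is a subpath of a path in $\Pi$, in either direction;
\item a \emph{disk leg}, which is a standard path in a specified disk.
\end{itemize}
There are $n^{O(h)}$ splits. Let $\cD_\sigma$ be the set of disks specified in $\sigma$, and let $z$ be the cycle given by the closed walk through its legs. For $i\in\{0,1\}$, let $V^i_\sigma$ be the set of nodes $v$ with $\side_z(v)=i$ that lie neither on a free leg nor in $\bigcup\cD_\sigma$. These nodes are not on the walk, so no edge joins $V^0_\sigma$ to $V^1_\sigma$.

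\begin{lemma}\label{lem-sep}
Let $\cS$ be tight with $|\cS|\le k$, and let $\cA\subseteq\cS$ with $|\cA|\ge13$. Then there are a split $\sigma$ and a partition of $\cS$ into $\cD_\sigma$, $\cS^0$, and $\cS^1$ such that
\begin{enumerate}[(i)]
\item the free legs of $\sigma$ avoid $\bigcup\cS$;
\item $V^i_\sigma\cap\bigcup\cS\subseteq\bigcup\cS^i$ for $i\in\{0,1\}$;
\item $|\cA\cap\cS^i|\le\frac34|\cA|$ for $i\in\{0,1\}$.
\end{enumerate}
\end{lemma}

To prove the lemma, partition $\bigcup\cS$ into pieces by Observation~\ref{obs-pieces}. No piece is empty, since $\cS$ is tight. A \emph{step} is either a walk inside one piece or a subpath of a path in $\Pi$ that avoids $\bigcup\cS$. A \emph{route} is a walk to $r$ made of steps, where the end of each step is equal or adjacent to the start of the next. Every path in $\Pi$ can be cut into steps, so every node has a route. The next observation is where optimality enters.

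\begin{observation}\label{obs-routes}
Every node has a route with at most $h$ steps.
\end{observation}
\begin{proof}
Let the \emph{depth} of a node be the least number of steps in a route from it. All nodes of a piece have the same depth, because the first step can be extended inside the piece. The \emph{level} of a piece, and of its disk, is half this depth rounded up. Let $\cS_j$ be the set of disks of level $j$, and define $\cS_{\le j}$, $\cS_{\ge j}$, and $\cS_{>j}$ accordingly.

Follow a path of $\Pi$ towards $r$. Between two consecutive pieces that it visits there is at most one other step. So the depth drops by at most $2$ from one piece to the next, and the level drops by at most $1$. The last piece visited has level $1$. Hence, for $j\ge1$, every path of $\Pi$ that starts in a piece of level greater than $j$ visits a piece of level exactly $j$.

Apply Lemma~\ref{lem-escape} to $\cB=\cS_j$. We obtain a set $\cW$ with $|\cW|\le K|\cS_j|$ whose hull contains all pieces of level greater than $j$. The remaining pieces lie in $\bigcup\cS_{\le j}$. Thus $\bigcup\cS\subseteq\hull(\cS_{\le j}\cup\cW)$, and tightness gives
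\[
|\cS_{>j}|\le K|\cS_j|,\qquad\text{that is,}\qquad|\cS_{>j}|\le\Bigl(1-\frac1{K+1}\Bigr)|\cS_{\ge j}|.
\]
It follows that $|\cS_{>j}|\le ke^{-j/(K+1)}$, so every level is at most $(K+1)\ln k+1$. Each piece therefore has depth at most $h-1$. From a node outside $\bigcup\cS$, one step along a path of $\Pi$ leads to $r$ or to a neighbor of a piece.
\end{proof}

Pick a node $p_D\in\pc(D)$ for each $D\in\cA$, and place a token on the triangle $t(p_D)$. There are $m=|\cA|$ tokens, and each triangle holds at most $3<m/4$ of them.

\begin{observation}\label{obs-balanced}
There is a closed walk, made of at most $2h$ steps and reversed steps, that has at least $m/4$ tokens on each side.
\end{observation}
\begin{proof}
Fix a route $\rho_v$ with at most $h$ steps from every node $v$. For an edge $uv$, let $\gamma_{uv}$ be the closed walk that follows $\rho_u$ backwards, then $uv$, and then $\rho_v$. Suppose that every $\gamma_{uv}$ has a side $L_{uv}$ with fewer than $m/4$ tokens.

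Consider a triangle $t$ with nodes $a,b,c$. The routes cancel in $\gamma_{ab}+\gamma_{bc}+\gamma_{ca}$, leaving the boundary of $t$. So the symmetric difference of $L_{ab}$, $L_{bc}$, and $L_{ca}$ is either $\{t\}$ or its complement. It holds fewer than $3m/4$ tokens, whereas the complement of $\{t\}$ holds more than $3m/4$. Hence it equals $\{t\}$.

Take the symmetric difference of these identities over all triangles. Every edge lies in two triangles, so the sets $L_{uv}$ cancel. The sets $\{t\}$ add up to the set of all triangles, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-sep}]
Let $\gamma$ be the walk from Observation~\ref{obs-balanced}. Replace each step inside a piece $\pc(D)$ by the standard path in $D$ with the same ends, and keep the other steps as free legs. This gives a split $\sigma$ satisfying (i), in which $\cD_\sigma$ consists of the disks whose pieces meet $\gamma$.

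Each replacement adds to $\gamma$ a cycle inside one disk $D\in\cD_\sigma$. Since $\hull(\{D\})=D$, Observation~\ref{obs-side} shows that no node outside $\bigcup\cD_\sigma$ changes its side. So $\side_\gamma=i$ on $V^i_\sigma$.

For $D\in\cS\setminus\cD_\sigma$, the piece $\pc(D)$ is connected and avoids $\gamma$, so $\side_\gamma$ takes one value $i$ on it. Put $D$ into $\cS^i$. Then (iii) follows from the balance of the tokens. For (ii), a node of $V^i_\sigma\cap\bigcup\cS$ lies in some piece $\pc(D)$. It is outside $\bigcup\cD_\sigma$, so $D\notin\cD_\sigma$, and thus $D\in\cS^i$.
\end{proof}

\subsection{Exact solution via recursion}

The algorithm labels the nodes \lin, \lout, or \lwall. It keeps \lin nodes away from \lout nodes, and buys disks to cover the walls. A recursive call receives
\begin{itemize}
\item a set $\cF$ of disks bought by its ancestors, and a remaining depth $\ell\ge0$;
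\item a set $R\subseteq V\setminus\{r\}$ of unlabeled nodes, disjoint from $\bigcup\cF$;
\item labels on some nodes outside $R$, including all neighbors of $R$, such that every \lwall node lies in $\bigcup\cF$.
\end{itemize}
A \emph{completion} is a labeling of $R$ in which no edge with an end in $R$ joins \lin to \lout, together with a set $\cN$ of disks covering the \lwall nodes of $R$. Its \emph{cost} is $|\cN|$, and its \emph{loss} is the weight of the \lout nodes of $R$. The call generates completions in the two ways below. For each $b\le k$, it returns one of least loss among those generated with cost at most $b$, if there is any.

\paragraph{Small solutions.}
For every set $\cN$ of at most $12$ disks, label $R\cap\bigcup\cN$ as \lwall. Label each component of the rest of $R$ as \lout if it has an \lout neighbor, and as \lin otherwise. Keep the result if it is a completion.

\paragraph{Splitting.}
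If $\ell>0$, try every split $\sigma$ whose free legs avoid $\bigcup(\cF\cup\cD_\sigma)$, and every choice of a default label, \lin or \lout, for each free leg.
\begin{enumerate}
\item Label $R\cap\bigcup\cD_\sigma$ as \lwall.
\item A free leg contained in $R$ receives its default label. On any other free leg, each maximal subpath inside $R$ copies the label of a node next to it on the leg. That node is a neighbor of $R$ outside $\bigcup\cF$, so it is labeled \lin or \lout.
\item Abandon the attempt if a node receives two different labels or an edge joins \lin to \lout.
\item Recurse on $R\cap V^0_\sigma$ and on $R\cap V^1_\sigma$, with the extended labeling, the bought set $\cF\cup\cD_\sigma$, and depth $\ell-1$.
\item Combine each returned completion of the first call with each one of the second, adding the disks $\cD_\sigma\setminus\cF$.
\end{enumerate}
No edge joins $V^0_\sigma$ to $V^1_\sigma$. Hence both recursive calls receive valid inputs, and every combination is a completion.

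The initial call has $\cF=\emptyset$, $\ell=\lceil\log_{4/3}k\rceil$, and $R=V\setminus\{r\}$, with $r$ labeled \lout. In any of its completions, a path from an \lin node to $r$ must pass through a \lwall node. So every node not labeled \lout lies in $\hull(\cN)$, and the weight left unguarded by $\cN$ is at most the loss.

It remains to show that the optimum is attained. Let $\cS^*$ be a tight optimal solution. The \emph{true label} of a node is \lwall on $\bigcup\cS^*$, \lin on the rest of $\hull(\cS^*)$, and \lout elsewhere. Adjacent nodes outside $\bigcup\cS^*$ have the same true label.

\begin{observation}\label{obs-correct}
Suppose a call receives only true labels, $\cF\subseteq\cS^*$, and there is a set $\cA\subseteq\cS^*\setminus\cF$ with
\[
\textstyle R\cap\bigcup\cS^*\subseteq\bigcup\cA\qquad\text{and}\qquad|\cA|\le(4/3)^\ell.
\]
Then the call returns a completion of cost at most $|\cA|$ and loss at most $w(R\setminus\hull(\cS^*))$.
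\end{observation}
\begin{proof}
We use induction on $\ell$. If $|\cA|\le12$, the small solution $\cN=\cA$ reproduces the true labels on $R$. Indeed, it gets the walls right, and each remaining component has a single true label. If that label is \lin, the component has no \lout neighbor. If it is \lout, a path of truly \lout nodes leads from the component to $r$. The first node of this path outside the component is not in $R$, so it is an \lout neighbor.

Now let $|\cA|\ge13$, which forces $\ell>0$. The set $\cS=\cF\cup\cA$ is tight by Observation~\ref{obs-tight}. Apply Lemma~\ref{lem-sep} to $\cS$ and $\cA$. By (i), the algorithm tries the resulting split $\sigma$.

Step~1 assigns true labels, since $\cD_\sigma\subseteq\cS^*$. The nodes of $R$ on free legs lie outside $\bigcup\cA$, hence outside $\bigcup\cS^*$. So all copied labels are true, and a free leg contained in $R$ has a single true label. For the right choice of defaults, step~2 therefore assigns only true labels, and the attempt is not abandoned.

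Put $\cA^i=\cA\cap\cS^i$. By (ii), every node of $R\cap V^i_\sigma\cap\bigcup\cS^*$ lies in a disk of $\cS^i$. This disk is not in $\cF$, because $R$ avoids $\bigcup\cF$, so it is in $\cA^i$. By (iii), $|\cA^i|\le(4/3)^{\ell-1}$. Thus the $i$th recursive call satisfies the hypothesis with $\cA^i$. Combining the two completions given by induction yields the claimed loss, at cost at most
\[
|\cD_\sigma\setminus\cF|+|\cA^0|+|\cA^1|=|\cA|.\qedhere
\]
\end{proof}

The initial call satisfies the hypothesis with $\cA=\cS^*$, so it returns an optimal solution. Each call makes $n^{O(h)}$ recursive calls, where $h=O(\log^3n\log k)$, and the recursion has depth $O(\log k)$. Suppressing factors polynomial in the bit length of the input, we obtain our main result.

\begin{theorem}\label{thm-main}
For disks of arbitrary radii, the budgeted problem can be solved exactly in deterministic time $n^{O(\log^3n\,\log^2k)}$. In particular, \EAP with disks can be solved exactly in time $n^{O(\log^5n)}$.
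\end{theorem}

\section{Hardness based on vertex cover}\label{sec-hard}

Segments can pass through one another, so their union cannot in general be divided into one connected piece per segment. We use this freedom to encode vertex cover in cubic graphs, which is APX-hard~\cite{AK00}.

Let $G$ be a cubic graph with $m$ edges and vertex cover number $\nu$, so that $m\le3\nu$. Obtain $G'$ by replacing each edge $e=uv$ with a path $u,u_e,v_e,v$. The vertex cover number of $G'$ is $\nu+m$, and any vertex cover of $G'$ of size $s$ yields one of $G$ of size at most $s-m$. To see the latter, replace $u_e$ by $u$ whenever both $u_e$ and $v_e$ are chosen, and then drop the $m$ remaining new vertices.

\paragraph{Main segments.}
Represent the vertices of $G$ by disjoint segments on the line $y=0$. On the segment of $v$, choose distinct interior points $a_{v,e}$ for the three edges $e$ at $v$. Choose distinct points $b_e$ on the line $y=1$. Represent $v_e$ by the segment from $a_{v,e}$ to $b_e$, extended slightly at both ends.

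Each of the $3m$ edges of $G'$ now corresponds to a \emph{site}, one of the points $a_{v,e}$ or $b_e$. At this site the segments of its two endpoints cross, and no other segment is present. From each site, fix a ray that leaves the strip $0\le y\le1$ and is parallel to neither of these two segments. If the extensions are short enough, each ray meets the main segments only at its own site.

\paragraph{Site gadgets.}
At each site, choose affine coordinates in which the two segments lie on the axes and the ray is $\{(t,t):t\ge0\}$. Scale them so that the box $[-5,5]^2$ is tiny: both segments cross it completely, and it meets no other segment, ray, or box. Add the input point $(1,1)$ and two \emph{auxiliary segments}, one from $(2,2)$ to $(-1,-4)$ and one from $(2,2)$ to $(-4,-1)$. All coordinates can be chosen rational with polynomial bit length.

\begin{observation}
The point of a site is enclosed iff both of its auxiliary segments and at least one of its two main segments are selected.
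\end{observation}
\begin{proof}
The auxiliary segments form a triangle around $(1,1)$ with either axis, and $(1,1)$ lies on no segment. For the converse, we exhibit a way out. If the first auxiliary segment is missing, go from $(1,1)$ to $(4,1)$, then to $(4,4)$, and follow the ray. The second is symmetric. If both main segments are missing, follow the diagonal to $(-5,-5)$, go around the boundary of the box to $(5,5)$, and follow the ray.
\end{proof}

A feasible solution thus consists of all $6m$ auxiliary segments and a vertex cover of $G'$. The optimum is $7m+\nu\le22\nu$. Hence a $(1+\varepsilon)$-approximate solution gives a vertex cover of $G$ of size at most $(1+22\varepsilon)\nu$.

\begin{theorem}\label{thm-segments}
\EAP with segments is APX-hard. In particular, it is NP-hard to approximate within some constant factor greater than $1$.
\end{theorem}

\appendix

\section{More results based on escape paths and separators}

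Let $\cD$ now be a family of \emph{pseudo-disks}: compact regions bounded by Jordan curves, any two of which cross at most twice. We assume general position, so the curves meet only in proper crossings and no three share a point. The input gives the arrangement and the location of each point of $X$ in it. After a homeomorphism of the plane, the regions are polygons of polynomial size. As cells we take the simplices of a triangulation of a bounding box that contains all region boundaries, together with the outer face $r$.

Everything in Sections~\ref{sec-pre} and~\ref{sec-alg} remains valid except Observation~\ref{obs-pieces}, which is used only to prove Lemma~\ref{lem-sep}. Pieces still exist, but they may cut through cells. The following construction is an inward version of the pushing lemma in~\cite{MRR14}.

\begin{lemma}\label{lem-push}
The union of a family $\cS$ of polygonal pseudo-disks in general position can be partitioned into path-connected, possibly empty, sets $\pc(D)\subseteq D$, $D\in\cS$. Each of them is a finite union of points, open segments, and open triangles.
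\end{lemma}
\begin{proof}
We use induction on $|\cS|$. If some region is covered by the others, give it the empty piece and delete it. Otherwise pick any $D\in\cS$. Every other region $A$ that meets $D$ meets $\partial D$ in a single proper arc $I_A$. No two of these arcs cover $\partial D$: the union of two pseudo-disks has no hole, so the two regions would cover $D$.

Choose a thin piecewise linear collar $\partial D\times[0,1]$ inside $D$, with $\partial D$ at height $0$, in which each such $A$ appears as $I_A\times[0,1]$. Choose distinct heights $t_A\in(0,1)$ so that $t_A<t_B$ whenever $I_A\subset I_B$. Replace $A$ by the Jordan region
\[
A^*=(A\setminus D)\cup(I_A\times[0,t_A])\subseteq A,
\]
and put $A^*=A$ for regions disjoint from $D$.

Crossings outside $D$ are unchanged. If $t_A<t_B$, the number of crossings of $\partial A^*$ and $\partial B^*$ inside $D$ equals the number of endpoints of $I_B$ in $I_A$. It cannot be two, since $I_B\not\subset I_A$ and $I_A\cup I_B\ne\partial D$. If it is one, the endpoints of the two arcs alternate, so $\partial A$ and $\partial B$ already crossed inside $D$. Hence the regions $A^*$ are again pseudo-disks in general position.

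Put $\pc(D)=D\setminus\bigcup_{A\ne D}A^*$. This set is path-connected, since from any of its points in the collar one can move straight inward. The rest of $\bigcup\cS$ is $\bigcup_{A\ne D}A^*$, which we partition by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-sep} for pseudo-disks]
Take the pieces of $\cS$ from Lemma~\ref{lem-push}, and subdivide the triangulation until each piece is a union of cells. Let $H'$ be the new cell graph, and let $\phi$ map each new cell to the old cell containing it. The graph $H'$ is used only in this proof.

The map $\phi$ sends adjacent nodes to equal or adjacent nodes. Its fibers are connected, and the fibers of adjacent nodes are joined by an edge. So every path of $H$ lifts to $H'$, starting anywhere in the first fiber, and hulls in $H'$ are the preimages of hulls in $H$. Let $\Pi'$ consist of all lifts of paths in $\Pi$. It has the property of Lemma~\ref{lem-escape} in $H'$, and its size is irrelevant. Observations~\ref{obs-routes} and~\ref{obs-balanced} therefore hold in $H'$, and give a closed walk $\gamma'$ with at least a quarter of the tokens on each side.

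Let $\gamma=\phi(\gamma')$. A step inside $\pc(D)$ maps to a walk inside $D$. Every other step maps to a subpath of a path in $\Pi$ that avoids $\bigcup\cS$. Replacing the walks inside regions by standard paths gives a split $\sigma$ satisfying (i). As before, this changes no side outside $\bigcup\cD_\sigma$. The pieces of $\cS\setminus\cD_\sigma$ avoid $\gamma'$, and we divide these regions into $\cS^0$ and $\cS^1$ according to their side of $\gamma'$. This gives (iii).

Drawn on the sphere, $\gamma$ and $\gamma'$ pass through the same sequence of old cells. Every cell is contractible, and so is the union of two incident cells. The two curves are thus homotopic within the old cells they visit. Consequently they divide the unvisited old cells into the same two classes, and we index $\cS^0$ and $\cS^1$ to match $\side_\gamma$.

Finally, let $v\in V^i_\sigma\cap\bigcup\cS$, so that $v$ is unvisited. Any node of $\phi^{-1}(v)$ lies in some piece $\pc(D)$. Then $D$ contains the cell $v$, so $D\notin\cD_\sigma$, and hence $D\in\cS^i$. This proves (ii).
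\end{proof}

The algorithm itself is unchanged, and we conclude the following.

\begin{theorem}\label{thm-pseudo}
For pseudo-disks in general position, given with their arrangement, the budgeted problem and \EAP can be solved exactly in deterministic time $n^{O(\log^5n)}$.
\end{theorem}

\end{document}
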